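\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Fnm}{\ensuremath{F(n_1,\dots,n_k)}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nota}{Notation}[section]

\begin{document}

\title[Metric bounds for the Thompson-Stein groups]
{A Short Proof of the Metric Bounds for the Thompson-Stein Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F65}

\begin{abstract}
Wladis showed that word length in the Thompson-Stein group \Fnm{} lies between a logarithmic and a linear function of the number of leaves in a minimal tree-pair diagram, and that both orders are attained when the group of slopes is not cyclic. We give a short, self-contained proof. The lower bound comes from clearing denominators, the upper bound from rearranging a tree near its root, and the sharpness of each from the slope at $0$. The proof uses no presentation, no normal form and no criterion for minimality, and it removes the hypothesis that $n_1-1$ divides every $n_j-1$. We also recover the normal form and the solution to the word problem.
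\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is Wladis's estimate for the metric on the Thompson-Stein groups \Fnm{}. Let $|g|_X$ be the word length of $g$ with respect to a finite generating set $X$, and let $L(g)$ be the least number of leaves in a tree-pair diagram for $g$. The estimate says that there are constants $B,d\in\mathbb{N}$ such that
\[
\log_B L(g)\;\le\;|g|_X\;\le\; d\,L(g)\qquad\text{for all }g\in\Fnm .
\]
The order of the upper bound is sharp. If the group of slopes $\langle n_1,\dots,n_k\rangle$ is not cyclic, then the order of the lower bound is sharp too, and so the metric is not quasi-isometric to $L$. These are Theorems 5.2 and 5.3, Corollary 5.1 and Remarks 5.1 and 5.2 of \cite{W}, where $X$ is the standard generating set and $n_1-1$ is assumed to divide every $n_j-1$. We prove them for all $n_1,\dots,n_k$ and all $X$. The condition on the slopes is the sense in which the hypothesis $k>1$ of \cite{W} has to be read, since $F(2,4)=F(2)$; Remark \ref{cyclic} shows that it cannot be weakened.

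The proof in \cite{W}, which is the only earlier one known to us, first develops a calculus of equivalent trees: valences, subtree substitutions, common subdivisions and a criterion for minimality. It then uses a normal form and the relations of a presentation. We need none of these. Two facts take their place: an element with denominator $q$ has a diagram with $q^2$ leaves (Theorem \ref{diagram}), and two trees with $\ell$ leaves are joined by at most $4\ell$ moves of bounded size (Lemma \ref{moves}). Sections \ref{trees} and \ref{metric} contain the whole proof. Section \ref{normal}, on the word problem and the normal form, is not needed for it.

The groups \Fnm{} go back to Brown \cite{Brown} and Stein \cite{Stein}, and they belong to the family studied by Bieri and Strebel \cite{BS}. For $k=1$, Burillo, Cleary and Stein \cite{BCS} proved that the metric is quasi-isometric to $L$. The discovery that $L$ can grow exponentially along the powers of one element when $k>1$ is due to Wladis, who went on to prove that $F(n_i)$ is exponentially distorted in \Fnm{} \cite{W2}.

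Our tools also have precedents. Passing to a common denominator is the usual way to show that diagrams exist (see \cite{CFP} and \cite[Theorem 2.1]{W}); we keep track of its size under composition. Bounding word length by derivatives or denominators is a standard device (see, for example, \cite{CF}). Lemma \ref{moves} adapts to mixed caret types the linear bound on restricted rotation distance, which is due to Cleary \cite{C1}, was sharpened by Cleary and Taback \cite{CT}, was proved by a direct algorithm by Lucas \cite{Lucas}, and was extended to a single caret type of any valence in \cite{C2}. Rotating carets onto one side of a tree goes back to Culik and Wood \cite{CW}. Forests are used as maps between intervals of integer length in \cite{Stein} and \cite{Belk}.

\begin{defn}[admissible maps, the group \Fnm]
Fix distinct integers $n_1,\dots,n_k\ge2$. Let $M$ be the set of products $n_1^{e_1}\cdots n_k^{e_k}$ with all $e_j\ge0$, let $P=\langle n_1,\dots,n_k\rangle$ be the multiplicative group which they generate, and let $A=\Z[\frac1{n_1\cdots n_k}]$. For positive integers $r,s$, an increasing piecewise-linear homeomorphism $[0,r]\to[0,s]$ is \emph{admissible} if it has finitely many breakpoints, all in $A$, and its slopes are in $P$. The group $G=\Fnm$ consists of the admissible maps $[0,1]\to[0,1]$.
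\end{defn}

Working from left to right, one sees that each affine piece of an admissible map has the form $t\mapsto\lambda t+\mu$ with $\lambda\in P$ and $\mu\in A$. Hence composites and inverses of admissible maps are admissible. We write $gh$ for $g\circ h$. For background on Thompson's group $F=F(2)$ we refer to \cite{CFP}.

\section{Tree-pair diagrams and denominators}\label{trees}

\subsection{Trees and forests as maps}

\begin{defn}[carets, trees, forests, vines]
A \emph{tree} is a finite rooted planar tree in which each vertex either is a leaf or has $n_j$ children for some $j$. Such a vertex, with the edges to its children, is a \emph{caret} of type $n_j$. The \emph{trivial} tree $\bullet$ has one leaf and no carets. A \emph{forest} is a finite sequence of trees. A \emph{right caret} of a tree is one with an edge on the path from the root to the last leaf. A \emph{right vine} is a tree with only right carets, and a \emph{left vine} is the mirror image of one.
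\end{defn}

A forest $E$ with $r$ trees and $\ell$ leaves subdivides $[0,r]$: the $i$th root stands for $[i-1,i]$, and a caret of type $n$ cuts its interval into $n$ equal parts. We identify each leaf with its interval, whose length is $1/a$ for some $a\in M$. Let
\[
\phi_E\colon[0,\ell]\to[0,r]
\]
be the admissible map which takes the successive unit intervals affinely onto the successive leaves. If $H$ is a forest with $\ell$ trees, we write $EH$ for the forest obtained by hanging these trees, in order, from the leaves of $E$. Since $\phi_E$ is affine on each unit interval, $\phi_{EH}=\phi_E\phi_H$. So if $E'$ also has $\ell$ leaves, then
\begin{equation}\label{cancel}
\phi_{E'H}\,\phi_{EH}^{-1}=\phi_{E'}\,\phi_E^{-1}.
\end{equation}

\begin{defn}[tree-pair diagrams, $L(g)$]
A \emph{tree-pair diagram} with $\ell$ leaves is a pair $(T_-,T_+)$ of trees with $\ell$ leaves each. It \emph{represents} the element $\phi_{T_+}\phi_{T_-}^{-1}\in G$, which takes the leaves of $T_-$ affinely onto those of $T_+$. We let $L(g)$ be the least number of leaves in a diagram representing $g$, and we call a diagram for $g$ with $L(g)$ leaves \emph{minimal}.
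\end{defn}

\begin{nota}[$U_a$]
For $a\in M$, let $U_a$ be a tree which cuts $[0,1]$ into $a$ equal parts. To build one, write $a$ as a product of the $n_j$ and use one full level of carets for each factor.
\end{nota}

\subsection{Diagrams from denominators}

\begin{defn}[denominator]
A number $q\in M$ is a \emph{denominator} of $g\in G$ if, for both $g$ and $g^{-1}$, all breakpoints lie in $\frac1q\Z$ and every affine piece has the form
\[
t\mapsto\frac{at+b}{q}\qquad(a\in M,\ b\in\Z).
\]
\end{defn}

Every sufficiently high power of $n_1\cdots n_k$ is a denominator of a given element. So any finite subset of $G$ has a common denominator $q\ge2$.

\begin{lem}\label{product}
If $q$ is a denominator of $g$ and $r$ is a denominator of $h$, then $qr$ is a denominator of $gh$.
\end{lem}

\begin{proof}
A piece $(a't+b')/r$ of $h$ followed by a piece $(at+b)/q$ of $g$ gives $(aa't+ab'+br)/(qr)$, which has the required form. A breakpoint of $gh$ is either a breakpoint of $h$ or the image under $h^{-1}$ of a point of $\frac1q\Z$. In both cases it lies in $\frac1{qr}\Z$, in the second because of the form of the pieces of $h^{-1}$. The same argument applies to $(gh)^{-1}=h^{-1}g^{-1}$.
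\end{proof}

\begin{thm}\label{diagram}
If $q$ is a denominator of $g$, then $g$ is represented by a tree-pair diagram with $q^2$ leaves. In particular, $L(g)$ is defined and $L(g)\le q^2$.
\end{thm}

\begin{proof}
Let $J=[\frac iq,\frac{i+1}q]$ be a leaf of $U_q$. On $J$ we have $g^{-1}(t)=(at+b)/q$ for some $a\in M$ and $b\in\Z$ depending on $J$. Thus
\[
g^{-1}(J)=\Bigl[\frac{ai+bq}{q^2},\ \frac{ai+bq+a}{q^2}\Bigr]
\]
is the union of $a$ consecutive leaves of $U_{q^2}$, and $g$ takes these affinely onto the $a$ equal parts of $J$. Hang $U_a$ from $J$. Doing this for every $J$ gives a tree $T$ such that $(U_{q^2},T)$ represents $g$.
\end{proof}

\section{The Word Problem and the Normal Form}\label{normal}

\subsection{The Word Problem}

The group $G$ is finitely generated \cite{Stein}; Theorem \ref{upper} will prove this again.

\begin{thm}\label{wp}
The word problem in $G$ is solvable.
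\end{thm}

\begin{proof}
Let $q$ be a common denominator of the generators. By Lemma \ref{product}, a word of length $m$ defines a map with all breakpoints in $q^{-m}\Z$. This map is the identity if and only if it fixes the points $i/q^m$ for $0\le i\le q^m$, which can be tested by rational arithmetic.
\end{proof}

\subsection{The Normal Form}

In this subsection we assume, as in \cite{W}, that $n_1-1$ divides every $n_j-1$, and all vines are right vines with carets of type $n_1$. Each tree $T$ then has the same number of leaves as a unique vine $V$, and we write $[T]$ for the element represented by $(V,T)$.

Number leaves from $0$, and let $V'$ be obtained by hanging a caret of type $n_j$ from leaf $i$ of a vine. We denote $[V']$ by $(y_j)_i$ if that leaf was the last one, and by $(z_j)_i$ otherwise. By \eqref{cancel}, $(z_j)_i$ does not depend on the length of the vine. Each $(y_1)_i$ is the identity, and the remaining elements form the standard infinite generating set.

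A tree $T$ determines a word $w(T)$ as follows. First list the right carets from top to bottom. For one of type $n_j$ with $j\ne1$, write $(y_j)_\beta$, where $\beta$ is the sum of $(\text{type}-1)$ over the carets above it. Then list the other carets in order of the number $\alpha$ of their leftmost descendant leaf, with ancestors first. For one of type $n_j$, write $(z_j)_\alpha$. This is the word described in \cite[Theorem 4.4]{W}, with the $y$'s indexed by leaf number.

\begin{thm}[Normal Form]
The diagram $(T_-,T_+)$ represents $w(T_+)w(T_-)^{-1}$. Order all diagrams by number of leaves, breaking ties by any fixed computable rule. Then the first diagram representing $g$ is minimal, and its word is a unique normal form for $g$ which can be computed from any word for $g$.
\end{thm}

\begin{proof}
Let $V$ be the vine with as many leaves as $T$, and let $T'$ and $V'$ arise by hanging the same caret from leaf $i$ of $T$ and of $V$. By \eqref{cancel}, $(V',T')$ represents $[T]$, so $[T']=[T][V']$. Now build a tree $T$ by adding its carets in the order listed. Each right caret is hung from the last leaf, whose number is $\beta$. Each other caret is hung from leaf $\alpha$, because all carets to its left are already present. Hence $[T]=w(T)$, and $(T_-,T_+)$ represents $[T_+][T_-]^{-1}=w(T_+)w(T_-)^{-1}$.

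To compute the normal form, compare $g$ with each diagram in turn, by evaluating both maps at all possible breakpoints as in Theorem \ref{wp}. The search ends by Theorem \ref{diagram}.
\end{proof}

\section{The Metric on \Fnm{}}\label{metric}

The integers $n_1,\dots,n_k$ are again arbitrary, and $X$ is any finite generating set of $G$. We say that the order of a bound is \emph{sharp} if the bound is attained, up to a constant factor, on a sequence of elements for which $L\to\infty$.

\begin{nota}[$x_{j,m}$]
For $m\ge1$, let $x_{j,m}$ be the element represented by $(T_-,T_+)$, where $T_-$ is the right vine and $T_+$ the left vine with $m+1$ carets of type $n_j$.
\end{nota}

The first leaves of these vines have lengths $n_j^{-1}$ and $n_j^{-m-1}$, so $x_{j,m}'(0)=n_j^{-m}$. In particular, the homomorphism $g\mapsto g'(0)$ maps $G$ onto $P$.

\subsection{The Lower Bound}

\begin{thm}\label{notqi}
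If $P$ is not cyclic, then there are $h\in G$ and $\varepsilon>0$ such that $L(h^m)\ge\varepsilon2^m$ for all $m\ge1$. Consequently the metric on $G$ is not quasi-isometric to the number of leaves, or of carets, in a minimal diagram.
\end{thm}

\begin{proof}
A non-cyclic group of positive reals is dense in $(0,\infty)$. So $P$ contains a fraction $u/v$, in lowest terms, with $\frac12<\frac uv<1$; necessarily $u\ge2$. Choose $h\in G$ and $\varepsilon>0$ with $h(t)=\frac uv t$ on $[0,\varepsilon]$. As $h$ maps this interval into itself, $h^m$ has slope $u^m/v^m$ on all of it.

Take any diagram for $h^m$. If a leaf of its domain tree meets $[0,\varepsilon)$, has length $1/a$, and is mapped onto a leaf of length $1/b$, then $a/b=u^m/v^m$. Hence $u^m$ divides $a$, and the leaf has length at most $2^{-m}$. Such leaves cover $[0,\varepsilon)$, so there are at least $\varepsilon2^m$ of them.

The last assertion follows because $|h^m|_X\le m|h|_X$, and a tree with $c\ge1$ carets has at most $c\max_j n_j$ leaves.
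\end{proof}

\begin{thm}[Metric Lower Bound]\label{lower}
There is an integer $B\ge2$ such that $|g|_X\ge\log_B L(g)$ for all $g\in G$.
\end{thm}

\begin{proof}
Let $q\ge2$ be a common denominator of $X\cup X^{-1}$. By Lemma \ref{product}, $q^{|g|_X}$ is a denominator of $g$, so $L(g)\le q^{2|g|_X}$ by Theorem \ref{diagram}. Take $B=q^2$.
\end{proof}

\begin{rmk}\label{sharplow}
If $P$ is not cyclic, then the order of the bound in Theorem \ref{lower} is sharp.
\end{rmk}

\begin{proof}
For the element $h$ of Theorem \ref{notqi} we have $L(h^m)\to\infty$ and
\[
|h^m|_X\le m|h|_X\le|h|_X\log_2\bigl(L(h^m)/\varepsilon\bigr).\qedhere
\]
\end{proof}

\subsection{The Upper Bound}

We shall change one tree of a diagram into the other, altering a bounded number of carets at the top in each step. The intermediate stages are allowed to be forests, and this is why no divisibility hypothesis is needed.

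\begin{defn}[move]
Let $K=3\max_j n_j$. A \emph{move} replaces a forest $EH$ by $E'H$, where $H$ has at most $K$ trees. The forests $E$ and $E'$ need not have the same number of trees. The reverse of a move is a move.
\end{defn}

\begin{lem}\label{moves}
Any two trees with $\ell$ leaves are joined by a sequence of at most $4\ell$ moves.
\end{lem}

\begin{proof}
For $m\ge0$ define a forest $W_m$ as follows: start with $m$ trivial trees and, as long as there are at least $n_1$ trees, hang the first $n_1$ of them from a new caret. Then $W_m$ has $m$ leaves and fewer than $n_1$ trees. Also, $W_{m+i}$ is obtained from $W_m$ by appending $i$ trivial trees and continuing to add carets on top.

It suffices to join every tree with $\ell$ leaves to the forest $(W_{\ell-1},\bullet)$ by at most $2\ell$ moves. We pass only through forests $(W_m,S)$, where $S$ is a tree with $\ell-m$ leaves; the given tree is such a forest, with $m=0$. Define the \emph{weight} of $S$ by counting $1$ for each right caret and $2$ for each other caret. A tree has fewer carets than leaves, so the initial weight is less than $2\ell$.

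Suppose that $S$ is nontrivial, and let $S_1,\dots,S_a$ be the trees hanging from its root caret.
\begin{enumerate}
\item If $S_1,\dots,S_{a-1}$ are all trivial, replace $(W_m,S)$ by $(W_{m+a-1},S_a)$. The last tree loses one right caret.
\item Otherwise choose $i<a$ such that $S_i$ has a root caret, say of type $b$. The root carets of $S$ and $S_i$ form a tree with $a+b-1$ leaves. Replace it by the tree in which the caret of type $b$ hangs from the last leaf of the caret of type $a$, and keep the $a+b-1$ trees below it in the same order. Since $S_a$ is still the last of these, $S$ gains one right caret and loses one other caret.
\end{enumerate}
Each step is a move: take $H$ to be $W_m$ followed by the $a$ trees in (1), or by the $a+b-1$ trees in (2). Each step lowers the weight of the last tree by $1$. When the weight is $0$ we have reached $(W_{\ell-1},\bullet)$.
\end{proof}

\begin{thm}[Metric Upper Bound]\label{upper}
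There is a finite set $Y\subset G$ such that every $g\in G$ is a product of at most $4L(g)$ elements of $Y$. Hence $G$ is finitely generated, and for every finite generating set $X$ there is $d\in\mathbb{N}$ such that $|g|_X\le d\,L(g)$ for all $g\in G$.
\end{thm}

\begin{proof}
For each $r$ such that an admissible map $[0,r]\to[0,1]$ exists, fix one and call it $c_r$, taking $c_1$ to be the identity. Let $Y$ be the set of all elements
\[
c_{r'}\,\phi_{E'}\,\phi_E^{-1}\,c_r^{-1}\in G,
\]
where $c_r$ and $c_{r'}$ are defined, and $E$ and $E'$ are forests of $r$ and $r'$ trees with the same number of leaves, at most $K$. There are finitely many such forests, so $Y$ is finite.

Let $(T_-,T_+)$ be a minimal diagram for $g$. By Lemma \ref{moves} there are forests $T_-=D_0,D_1,\dots,D_s=T_+$, with $s\le4L(g)$, each obtained from the one before by a move. Let $D_i$ have $r_i$ trees. Then $c_{r_i}$ is defined, because $\phi_{T_-}\phi_{D_i}^{-1}$ is an admissible map $[0,r_i]\to[0,1]$. By \eqref{cancel}, each
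\[
g_i=c_{r_i}\,\phi_{D_i}\,\phi_{D_{i-1}}^{-1}\,c_{r_{i-1}}^{-1}
\]
lies in $Y$. Since $r_0=r_s=1$, the product $g_s\cdots g_1$ collapses to $\phi_{T_+}\phi_{T_-}^{-1}=g$. Take $d=4\max_{y\in Y}|y|_X$.
\end{proof}

\begin{rmk}\label{sharpup}
The order of the bound in Theorem \ref{upper} is sharp.
\end{rmk}

\begin{proof}
Let $\Lambda=\max_{x\in X}|\log x'(0)|$. By the chain rule, $|\log g'(0)|\le\Lambda|g|_X$ for all $g$. The defining diagram of $x_{1,m}$ has $(m+1)(n_1-1)+1\le2n_1m$ leaves, so
\[
|x_{1,m}|_X\ \ge\ \frac{m\log n_1}{\Lambda}\ \ge\ \frac{\log n_1}{2n_1\Lambda}\,L(x_{1,m}).
\]
The first inequality and Theorem \ref{upper} show that $L(x_{1,m})\to\infty$.
\end{proof}

This completes the proof of the estimate. We finish by checking that the hypothesis on $P$ in Theorem \ref{notqi} and Remark \ref{sharplow} is necessary. Only here do we use an outside result, the theorem of \cite{BCS} that in $F(a)$ the number of leaves in the minimal $a$-ary diagram is at most a linear function of word length.

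\begin{rmk}\label{cyclic}
If $P$ is cyclic, then the metric on $G$ is quasi-isometric to $L$.
\end{rmk}

\begin{proof}
Write $P=\langle a\rangle$ with $a>1$, and $n_j=a^{e_j}$. The rational number $a$ is then an integer, and $G=F(a)$. Since $\gcd(e_1,\dots,e_k)=1$, there is $e_0\ge0$ with $a^e\in M$ for all $e\ge e_0$.

Cut every leaf of an $a$-ary tree into $a^{e_0+e_1}$ equal parts, in two stages. First cut each leaf into $a^f$ parts, choosing $0\le f<e_1$ so that their length is a power of $1/n_1$; these parts are the leaves of an $n_1$-ary tree. Then hang $U_{a^{e_0+e_1-f}}$ from each part. This shows that the resulting subdivision comes from a tree in our sense. Applying this to both trees of the minimal $a$-ary diagram for $g$, we get $L(g)\le C|g|_X+C$ for a constant $C$. Theorem \ref{upper} gives the opposite inequality.
\end{proof}

\end{document}
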